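\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bS}{\mathbb S}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eb}{\bar{\eth}}

\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{ex}{Example}

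\title{Spectral determination of the monodromy of spherical conical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu and Zhu proved that a spherical conical metric is reducible exactly when the holomorphic extension of its Laplacian has a real-valued eigenfunction with eigenvalue $2$. We obtain a criterion that involves only the spectrum. For a conical metric of curvature at least one, with arbitrary cone angles, the first positive eigenvalue of a Krein--von Neumann extension is at least $2$, with equality if and only if the metric is spherical and reducible. We also recover the closure of the monodromy group from operators of higher order, and we determine the complex $2$-eigenspace of the holomorphic extension, which answers two questions of Xu and Zhu. Finally, we construct a reducible and an irreducible metric that have the same set of eigenvalues, both for the Friedrichs and for the holomorphic extension.
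\end{abstract}

\section{Introduction}

A surface of constant curvature one with conical singularities has invariants of two different origins. The monodromy of its developing map comes from complex analysis. The spectrum of its Laplacian comes from PDE, and depends on boundary conditions at the cone points. Xu and Zhu \cite{XZ} related the two through a special class of eigenfunctions. In this paper we ask how much of the monodromy can be read from eigenvalues, and which boundary conditions allow this.

We first fix notation. Let $\Sigma$ be a compact connected Riemann surface, let $D=\sum_{j=1}^n(\beta_j-1)[P_j]$ with $\beta_j>0$, and put $M=\Sigma\setminus\{P_1,\dots,P_n\}$. A \emph{conical metric} representing $D$ is a smooth conformal metric $g=e^{2u}|dz|^2$ on $M$ such that $u-(\beta_j-1)\log|z|$ is continuous at $P_j$, for a coordinate $z$ centered there. Its cone angle at $P_j$ is $2\pi\beta_j$. It is \emph{spherical} if its curvature $K$ equals one. In that case there is a multi-valued local isometry $f:M\to\bS^2$, the \emph{developing map}, with a monodromy representation
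\[
\rho:\pi_1(M)\to \mathrm{PSU}(2)\cong\SO(3).
\]
We denote by $\Gamma$ the closure of the image of $\rho$. It is well defined up to conjugacy.

\begin{definition}
A spherical conical metric is \emph{reducible} if $\Gamma$ fixes a point of $\bS^2$, and \emph{trivially reducible} if $\Gamma=\{1\}$.
\end{definition}

Let $\Delta=\Delta_g\ge0$ be the Laplace--Beltrami operator. The eigenvalue $2$ is distinguished because $\Delta-2$ is the linearization of the curvature equation. If all cone angles are below $2\pi$, the first positive eigenvalue of the Friedrichs extension $\Delta^{\Fr}$ is at least $2$, with equality only for footballs \cite{LT,MW}. For larger angles this bound fails. Xu and Zhu used instead the holomorphic extension $\Delta^{\Hol}$ of Hillairet \cite{Hil}. They proved that $g$ is reducible if and only if $\Delta^{\Hol}$ has a \emph{real-valued} eigenfunction with eigenvalue $2$. The domain of $\Delta^{\Hol}$ is not closed under conjugation, so this condition restricts the eigenfunction as well as the eigenvalue.

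Our main result removes this restriction, and also weakens the curvature assumption. Let $\calD^0$ be the closure, in the graph norm of $\Delta$, of the smooth functions that are constant near each cone point. Let $\calN$ be the space of square-integrable harmonic functions on $M$ with no logarithmic term at any cone point. We denote by $\Delta^{\Kr}$ the Laplacian with domain
\[
\calD^{\Kr}=\calD^0+\calN .
\]
This is the Krein--von Neumann extension of $\Delta|_{\calD^0}$. It commutes with conjugation, and its definition does not involve the developing map.

\begin{theoremIntro}\label{t:A}
Let $g$ be a conical metric with $K\ge1$ on $M$, with arbitrary cone angles. Then $\Delta^{\Kr}$ is self-adjoint and nonnegative with discrete spectrum, and its first positive eigenvalue satisfies $\lambda_1\ge2$. Equality holds if and only if $g$ is spherical and reducible. The multiplicity of $2$ is then three if $g$ is trivially reducible, and one otherwise.
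\end{theoremIntro}

When all $\beta_j<1$ we have $\Delta^{\Kr}=\Delta^{\Fr}$, so Theorem~\ref{t:A} extends the classical bound, with its equality case, to all cone angles.

Reducibility is only the first of several possibilities for $\Gamma$, and the others can be detected too. Let $\calH_k$ be the space of complex spherical harmonics of degree $k$, and let $\calH_k^\Gamma$ be its $\Gamma$-invariant part. Let $W^k$ consist of the functions on $M$ whose covariant derivatives of order at most $k$ are square-integrable. The following is proved in Theorems~\ref{t:ladder} and~\ref{t:P}.

\begin{theoremIntro}\label{t:B}
Let $g$ be a spherical conical metric and let $\ell\ge0$.
\begin{enumerate}
\item The eigenfunctions of $\Delta$ in $W^{\ell+1}$ with eigenvalue at most $\ell(\ell+1)$ are exactly the functions $h\circ f$ with $0\ne h\in\calH_k^\Gamma$ and $k\le\ell$.
\item The operator $\prod_{k=0}^{\ell}\big(\Delta-k(k+1)\big)$ has a canonical nonnegative self-adjoint realization $\mathbf P_\ell$, whose kernel has dimension $\sum_{k\le\ell}\dim\calH_k^\Gamma$. The sequence of these dimensions determines $\Gamma$ up to conjugacy.
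\end{enumerate}
In particular, the least positive eigenvalue with an eigenfunction in $\bigcap_kW^k$ is $2$, $6$, $12$, $20$ or $42$ according as $\Gamma$ is reducible, dihedral, tetrahedral, octahedral or icosahedral. There is no such eigenvalue exactly when the monodromy is dense.
\end{theoremIntro}

The real-valued functions in the domain of $\Delta^{\Hol}$ are exactly those in $W^2$ (Lemma~\ref{l:dom}). The theorem of Xu and Zhu is therefore the case $\ell=1$ of part (1).

Two questions about complex-valued $2$-eigenfunctions of $\Delta^{\Hol}$ were left open in \cite[\S5]{XZ}. The first is whether a reducible metric has any besides the combinations of real ones, and how many. The second is whether an irreducible metric can have any. Both are answered by the next theorem, where $\lfloor D\rfloor=\sum_j(\lfloor\beta_j\rfloor-1)[P_j]$.

\begin{theoremIntro}\label{t:C}
For every spherical conical metric, the divergence is an isomorphism
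\[
H^0\big(\Sigma,T_\Sigma(\lfloor D\rfloor)\big)\longrightarrow\ker(\Delta^{\Hol}-2).
\]
Thus the multiplicity of $2$ depends only on $(\Sigma,D)$. It is at least $3-3\operatorname{genus}(\Sigma)+\deg\lfloor D\rfloor$, and on the sphere it equals $\max\{0,3+\deg\lfloor D\rfloor\}$.
\end{theoremIntro}

One might still hope to detect reducibility from other eigenvalues of the two standard extensions. Our last result shows why a different operator is needed.

\begin{theoremIntro}\label{t:D}
\begin{enumerate}
\item There are an irreducible metric $g_1$ and a reducible metric $g_2$ such that, as sets,
\[
\Spec(\Delta^{\Fr}_{g_1})=\Spec(\Delta^{\Fr}_{g_2}),\qquad
\Spec(\Delta^{\Hol}_{g_1})=\Spec(\Delta^{\Hol}_{g_2}).
\]
\item For every $\Lambda>0$ there is a spherical conical metric with dense monodromy whose Friedrichs eigenvalues in $[0,\Lambda]$, counted with multiplicity, are those of a football.
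\end{enumerate}
\end{theoremIntro}

We do not decide whether the entire Friedrichs or holomorphic spectrum, with multiplicities, determines reducibility.

Reducible metrics have been studied in \cite{UY,CWWX,Ere}, and the role of the eigenvalue $2$ in deformation theory is explained in \cite{MZ}. The closest later work we know is that of Karpukhin and Zhu \cite{KZ}. They describe the Friedrichs $2$-eigenfunctions that do not come from the developing map, in terms of quadratic differentials and period conditions. The injection of $\ker(\Delta^{\Hol}-2)$ into meromorphic vector fields, with the bounds on the poles, is due to Xu and Zhu \cite[Proposition 2]{XZ}. What is new in Theorem~\ref{t:C} is that every such field occurs. A similar description of the kernel of $\Delta^{\Hol}$ on a flat surface appears in \cite{KL}.

As in \cite{XZ}, our estimates use the Bochner method of Lichnerowicz and Obata \cite{Lic,Oba}. The Krein--von Neumann extension goes back to \cite{Kre}, and its relation to a buckling problem is taken from \cite{Gru,AGMST}. The raising and lowering operators below are those of Newman and Penrose \cite{NP}. The same ladder was used recently by Lin, Wang and Xu \cite{LWX} to compare eigenvalues on smooth and Alexandrov spheres. Equations of higher order that characterize spherical harmonics were studied by Gallot \cite{Gal}. Part (1) of Theorem~\ref{t:D} uses Sunada's method \cite{Sun}, in the form adapted to sets of eigenvalues \cite{LMNR}, with coverings of the kind called exceptional in \cite{FGS}. Part (2) is in the spirit of \cite{CdV}.

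Section~\ref{s:ext} describes the extensions. Section~\ref{s:eig} identifies the functions that come from the monodromy. Theorems~\ref{t:A}, \ref{t:B} and~\ref{t:C} are proved in Section~\ref{s:cond}, and Theorem~\ref{t:D} in Section~\ref{s:same}. Section~\ref{s:disc} discusses other boundary conditions and the remaining question.

\section{Self-adjoint extensions and Sobolev spaces}\label{s:ext}

In this section $g$ is a conical metric with $K\ge1$. We allow $\beta_j=1$, since marking a smooth point changes none of the operators $\Delta^{\Fr}$, $\Delta^{\Hol}$, $\Delta^{\Kr}$. Functions are complex-valued, and norms are taken with respect to the area form $dA$ of $g$.

\subsection{The Bochner identity}

Let $L$ be the canonical bundle of $M$. We represent a section of $L^m$ by its coefficient $s$ in the frame $(e^u dz)^m$. The two parts of the covariant derivative are
\begin{equation}\label{e:eth}
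\eth s=2e^{(m-1)u}\partial_z(e^{-mu}s),\qquad
\eb s=2e^{-(m+1)u}\partial_{\bar z}(e^{mu}s).
\end{equation}
They are sections of $L^{m+1}$ and $L^{m-1}$, and $|\nabla s|^2=\frac12(|\eth s|^2+|\eb s|^2)$. The formal adjoint of $\eth$ is $-\eb$. Since $K=-4e^{-2u}u_{z\bar z}$, we have
\begin{equation}\label{e:comm}
\eb\eth-\eth\eb=2mK\ \text{ on }L^m,\qquad
\Delta=-\eb\eth=-\eth\eb\ \text{ on functions}.
\end{equation}
We use the notation $W^k$ for sections as well as for functions.

\begin{lemma}\label{l:dense}
Smooth sections with compact support in $M$ are dense in $W^1$. For functions, the inclusion $W^1\subset L^2$ is compact.
\end{lemma}

\begin{proof}
The truncations $s\min(1,T/|s|)$ converge to $s$ in $W^1$ as $T\to\infty$, so we may assume that $s$ is bounded. The Dirichlet integral is conformally invariant. Hence the usual logarithmic cutoffs $\chi_\epsilon$, which vanish near the cone points and tend to $1$ on $M$, satisfy $\|d\chi_\epsilon\|\to0$. It follows that $\chi_\epsilon s\to s$ in $W^1$, and we finish by mollifying.

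For functions, $W^1$ is the ordinary Sobolev space $H^1(\Sigma)$, which embeds compactly in every $L^q(\Sigma)$ with $q<\infty$. The second assertion follows because $dA$ has a density in $L^p(\Sigma)$ for some $p>1$.
\end{proof}

By density,
\begin{equation}\label{e:green}
\langle\eth s,t\rangle=-\langle s,\eb t\rangle
\qquad\text{if } s\in W^1 \text{ and } t,\eb t\in L^2,
\end{equation}
and the same holds with $\eth$ and $\eb$ exchanged. If $K=1$, then \eqref{e:comm} and density give
\begin{equation}\label{e:weitz}
\|\eb s\|^2-\|\eth s\|^2=2m\|s\|^2\qquad\text{for } s\in W^1(L^m).
\end{equation}

Let $\phi$ be smooth and constant near each cone point. Then $\eth\phi$ and $\eb\phi$ have compact support, and integration by parts gives
\begin{gather}
\|\eth\phi\|^2=\|\eb\phi\|^2=\|\nabla\phi\|^2=\langle\Delta\phi,\phi\rangle,\label{e:energy}\\
\|\Delta\phi\|^2=\|\eth^2\phi\|^2+2\int K|\eth\phi|^2\,dA
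=\|\eb^2\phi\|^2+2\int K|\eb\phi|^2\,dA.\label{e:bochner}
\end{gather}
Every term is nonnegative, so a sequence that is Cauchy in the graph norm is Cauchy for each term. Hence \eqref{e:energy} and \eqref{e:bochner} hold on $\calD^0$, and $\calD^0\subset W^2$.

\subsection{The Friedrichs and holomorphic extensions}

Suppose now that $g$ is spherical. Near a cone point of angle $2\pi\beta$ there is a coordinate in which
\begin{equation}\label{e:normal}
g=\frac{4\beta^2|z|^{2\beta-2}}{(1+|z|^{2\beta})^2}|dz|^2 .
\end{equation}
Let $J$ be the largest integer strictly less than $\beta$. Let $\calD^{\min}$ be the graph closure of $C_c^\infty(M)$, and let $\calD^{\max}=\{\phi\in L^2:\Delta\phi\in L^2\}$.

We use the following standard description \cite{GM,Hil}, recalled in \cite[\S2]{XZ}. A basis of $\calD^{\max}/\calD^{\min}$ is given by cutoffs, at each cone point, of
\[
1,\qquad\log|z|,\qquad z^k,\ \bar z^k\quad(1\le|k|\le J).
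\]
The domain $\calD^{\Fr}$ is spanned over $\calD^{\min}$ by the terms $z^k,\bar z^k$ with $0\le k\le J$. The domain $\calD^{\Hol}$ is spanned over $\calD^{\min}$ by the terms $z^k$ with $|k|\le J$. The space $\calD^0$ retains only the constant terms.

\begin{lemma}\label{l:dom}
For a spherical conical metric,
\begin{gather*}
\calD^{\Fr}=\calD^{\max}\cap W^1,\qquad
\calD^{\Hol}=\{\phi\in\calD^{\max}:\eb\phi\in W^1\},\\
\calD^0=\calD^{\Hol}\cap\overline{\calD^{\Hol}}=W^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The first formula follows from Lemma~\ref{l:dense}. We have $\calD^{\min}\subset W^2$, and $\eb$ maps a cutoff of $z^k$ to a compactly supported section. Hence $\eb\calD^{\Hol}\subset W^1$.

For the converse, it is enough to show that $\eb^2\psi\notin L^2$ near the cone point when $\psi$ is a nonzero combination of $\log|z|$ and the $\bar z^k$, $1\le|k|\le J$. The leading term of $\psi_{\bar z}$ is $c\bar z^{k-1}$ for some $c\neq0$ and $|k|\le J$. By \eqref{e:normal},
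\[
\eb^2\psi=4\partial_{\bar z}(e^{-2u}\psi_{\bar z})=4c\,\big(k-\beta+o(1)\big)e^{-2u}\bar z^{k-2}.
\]
So $|\eb^2\psi|^2dA$ is comparable to $|z|^{2k-2\beta-2}dx\,dy$, which is not integrable because $k<\beta$.

Finally, $\calD^0\subset W^2\subset\calD^{\Hol}\cap\overline{\calD^{\Hol}}=\calD^0$.
\end{proof}

\subsection{The Krein--von Neumann extension}

We return to $K\ge1$. The following is the usual reduction to a buckling problem \cite{Gru,AGMST}. We include the proof because $\Delta|_{\calD^0}$ has a kernel.

\begin{proposition}\label{p:krein}
The operator $\Delta^{\Kr}$ is self-adjoint and nonnegative, with discrete spectrum and kernel $\calN$. Its first positive eigenvalue is
\begin{equation}\label{e:buck}
\lambda_1=\min\left\{\frac{\|\Delta\phi\|^2}{\|\nabla\phi\|^2}:\ \phi\in\calD^0\text{ nonconstant}\right\}.
\end{equation}
The corresponding eigenfunctions are the functions $\Delta\phi$, where $\phi$ is a minimizer.
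\end{proposition}

\begin{proof}
By \eqref{e:bochner} and the Poincar\'e inequality, $\|\phi\|_{W^1}\le C\|\Delta\phi\|$ for $\phi\in\calD^0$ of mean zero. Thus $R=\Delta\calD^0$ is closed in $L^2$.

A function in $L^2$ is orthogonal to $R$ exactly when it is harmonic on $M$ and has zero flux around every cone point. So $R^\perp=\calN$. An element of $\calN$ is determined up to a constant by its singular terms $z^{-k},\bar z^{-k}$, and square-integrability requires $k<\beta$. Hence $\calN$ is finite-dimensional.

Let $\Pi$ be the orthogonal projection onto $R$, and define $T:R\to R$ by $T\Delta\phi=\Pi\phi$. This is well defined because the constants lie in $\calN$. It is compact by Lemma~\ref{l:dense}. For $\phi,\psi\in\calD^0$ we have
\[
\langle T\Delta\phi,\Delta\psi\rangle=\langle\phi,\Delta\psi\rangle=\langle\nabla\phi,\nabla\psi\rangle,
\]
so $T$ is self-adjoint and positive definite. Moreover $\calD^{\Kr}=TR\oplus\calN$, and $\Delta T$ is the identity on $R$. Therefore $\Delta^{\Kr}=T^{-1}\oplus0$. The variational principle for the largest eigenvalue of $T$ gives \eqref{e:buck} and the eigenfunctions.
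\end{proof}

\section{Eigenfunctions produced by the monodromy}\label{s:eig}

Let $g$ be spherical. If $h\in\calH_k^\Gamma$, then $h\circ f$ is single-valued on $M$ and satisfies $\Delta(h\circ f)=k(k+1)\,h\circ f$. All its covariant derivatives are bounded, since $f$ is a local isometry. It therefore belongs to every $W^j$.

These functions are characterized by a pair of differential equations. Put $\calP_\ell=\bigoplus_{k\le\ell}\calH_k$. This is the space of restrictions to $\bS^2$ of polynomials of degree at most $\ell$, and its dimension is $(\ell+1)^2$.

\begin{lemma}\label{l:local}
A function $\phi$ on $M$ satisfies $\eth^{\ell+1}\phi=\eb^{\ell+1}\phi=0$ if and only if $\phi=h\circ f$ with $h\in\calP_\ell^\Gamma$.
\end{lemma}

\begin{proof}
Use a branch of $f$ as a local stereographic coordinate $w$, so that $e^u=2/N$ with $N=1+|w|^2$. By \eqref{e:eth}, $\eb^{j}\phi$ is a nowhere vanishing multiple of $(N^2\partial_{\bar w})^j\phi$. The function $\xi=\bar w/N$ satisfies $N^2\partial_{\bar w}\xi=1$. By induction on $\ell$, the equation $\eb^{\ell+1}\phi=0$ says that $\phi$ is a polynomial of degree at most $\ell$ in $\xi$ with holomorphic coefficients.

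The linear functions on $\bS^2$ are spanned by $\xi$, $w-w^2\xi$ and $1-2w\xi$. Hence $\calP_\ell$ is annihilated by $\eb^{\ell+1}$, and by conjugation also by $\eth^{\ell+1}$.

Conversely, the two equations imply
\[
\partial_{\bar w}^{\ell+1}(N^\ell\phi)=\partial_w^{\ell+1}(N^\ell\phi)=0 .
\]
So $N^\ell\phi$ is a polynomial of degree at most $\ell$ in each of $w$ and $\bar w$. The local solution space thus has dimension at most $(\ell+1)^2$, and it equals $\calP_\ell$. By analytic continuation, $\phi=h\circ f$ on the universal cover for a single $h\in\calP_\ell$. This function descends to $M$ exactly when $h$ is $\Gamma$-invariant.
\end{proof}

We recall the closed subgroups of $\SO(3)$ and the numbers $d_\ell=\dim\calH_\ell^\Gamma$; see \cite{Mey} for the finite groups. We write $C_\infty=\SO(2)$ and $D_\infty=\mathrm O(2)$, with $\lfloor\ell/\infty\rfloor=0$.
\begin{equation}\label{e:table}
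\renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
C_n,\ 1\le n\le\infty & d_\ell=2\lfloor\ell/n\rfloor+1\\
D_n,\ 2\le n\le\infty & d_\ell=\lfloor\ell/n\rfloor+\frac12\big(1+(-1)^\ell\big)\\
\text{tetrahedral} & \sum d_\ell t^\ell=(1+t^6)/\big((1-t^3)(1-t^4)\big)\\
\text{octahedral} & \sum d_\ell t^\ell=(1+t^9)/\big((1-t^4)(1-t^6)\big)\\
\text{icosahedral} & \sum d_\ell t^\ell=(1+t^{15})/\big((1-t^6)(1-t^{10})\big)\\
\SO(3) & d_\ell=0\ \text{ for }\ell>0
\end{array}
\end{equation}
The first row is the reducible case.

\begin{remark}
By this list, two rotations about different axes, through angles in $(0,2\pi/5)$, generate a dense subgroup. We use this to recognize dense monodromy.
\end{remark}

\section{Spectral conditions for the monodromy}\label{s:cond}

\subsection{The first Krein--von Neumann eigenvalue}

\begin{proof}[Proof of Theorem~\ref{t:A}]
For $\phi\in\calD^0$, formulas \eqref{e:energy} and \eqref{e:bochner} give
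\[
\|\Delta\phi\|^2-2\|\nabla\phi\|^2=\|\eb^2\phi\|^2+2\int(K-1)|\eb\phi|^2\,dA\ \ge0,
\]
and the same identity holds with $\eth$ in place of $\eb$. Proposition~\ref{p:krein} yields $\lambda_1\ge2$.

Suppose that $\lambda_1=2$, and let $\phi$ be a minimizer. Then $\eth^2\phi=\eb^2\phi=0$ and $(K-1)\eb\phi=0$. The equation $\eb^2\phi=0$ says that the vector field $e^{-2u}\phi_{\bar z}\partial_z$ is holomorphic on $M$. This field is not zero, since $\|\eb\phi\|=\|\nabla\phi\|>0$. Its zeros are therefore isolated, and $K\equiv1$. Lemma~\ref{l:local} now gives $\phi=c+h\circ f$ with $0\ne h\in\calH_1^\Gamma$. So $\Gamma$ fixes a nonzero vector and $g$ is reducible.

Conversely, let $g$ be spherical and let $0\neq h\in\calH_1^\Gamma$. Then $h\circ f\in W^2=\calD^0$ is an eigenfunction with eigenvalue $2$. Thus the $2$-eigenspace is exactly $f^*\calH_1^\Gamma$, and its dimension is given by \eqref{e:table}.
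\end{proof}

\subsection{From higher eigenvalues to the monodromy group}

From now on $g$ is spherical. By \eqref{e:comm} and induction on $j$, we have the identities
\begin{equation}\label{e:ladder}
\eb\,\eth^{j+1}=-\eth^{j}\big(\Delta-j(j+1)\big),\qquad
\eth\,\eb^{j+1}=-\eb^{j}\big(\Delta-j(j+1)\big)
\end{equation}
on functions.

\begin{theorem}\label{t:ladder}
Let $0\ne\phi\in W^{\ell+1}$ satisfy $\Delta\phi=\lambda\phi$ with $\lambda\le\ell(\ell+1)$. Then $\lambda=k(k+1)$ for an integer $0\le k\le\ell$, and $\phi\in f^*\calH_k^\Gamma$.
\end{theorem}

\begin{proof}
For $0\le j\le\ell$, apply \eqref{e:green} with $s=\eth^j\phi\in W^1$ and $t=\eth^{j+1}\phi$. By \eqref{e:ladder},
\[
\|\eth^{j+1}\phi\|^2=\big(\lambda-j(j+1)\big)\|\eth^j\phi\|^2 .
\]
Let $k$ be the least nonnegative integer with $\lambda\le k(k+1)$. The cases $j<k$ show that $\eth^k\phi\ne0$. The case $j=k$ then forces $\lambda=k(k+1)$ and $\eth^{k+1}\phi=0$. In the same way $\eb^{k+1}\phi=0$. By Lemma~\ref{l:local}, $\phi=h\circ f$ with $h\in\calP_k^\Gamma$, and the eigenvalue equation gives $h\in\calH_k$.
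\end{proof}

\begin{ex}
Both hypotheses are sharp. For a non-integer $\kappa>0$, consider the football $dr^2+\kappa^{-2}\sin^2r\,d\theta^2$. The function $e^{i\theta}\sin^\kappa r$ has eigenvalue $\kappa(\kappa+1)$, and it lies in $W^j$ exactly when $\kappa>j-1$. For $\ell\ge1$, taking $\kappa$ slightly below $\ell$ shows that $W^{\ell+1}$ cannot be replaced by $W^\ell$. Taking $\kappa$ slightly above $\ell$ shows that the bound on $\lambda$ cannot be raised.
\end{ex}

To state the result in terms of self-adjoint operators, consider the quadratic form
\[
q_\ell(\phi)=\tfrac12\big(\|\eth^{\ell+1}\phi\|^2+\|\eb^{\ell+1}\phi\|^2\big),\qquad\phi\in W^{\ell+1}.
\]

\begin{theorem}\label{t:P}
The form $q_\ell$ is closed. The associated nonnegative self-adjoint operator $\mathbf P_\ell$ has compact resolvent and acts as $\prod_{k=0}^\ell(\Delta-k(k+1))$. Its kernel is $f^*\calP_\ell^\Gamma$. The dimensions of these kernels, for $\ell\ge0$, determine $\Gamma$ up to conjugacy.
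\end{theorem}

\begin{proof}
Each component of $\nabla^{\ell+1}\phi$ is obtained by applying to $\phi$ a word of length $\ell+1$ in $\eth$ and $\eb$. By \eqref{e:comm}, exchanging two adjacent letters changes it by a derivative of order $\ell-1$. By \eqref{e:weitz}, changing the outermost letter alters its squared norm by at most $C\|\nabla^\ell\phi\|^2$. Finitely many such moves turn any word into $\eth^{\ell+1}$. Hence
\[
\|\phi\|^2_{W^{\ell+1}}\le C\big(q_\ell(\phi)+\|\phi\|_{W^\ell}^2\big).
\]
By \eqref{e:green}, $\|\nabla^j\phi\|^2\le C\|\nabla^{j-1}\phi\|\,\|\nabla^{j+1}\phi\|$ for $1\le j\le\ell$. This allows us to replace $\|\phi\|_{W^\ell}$ by $\|\phi\|$ in the last estimate. So $q_\ell$ is closed, and Lemma~\ref{l:dense} gives compactness of the resolvent.

Iterating \eqref{e:ladder}, we find
\[
(-\eb)^{\ell+1}\eth^{\ell+1}=(-\eth)^{\ell+1}\eb^{\ell+1}=\prod_{k=0}^\ell\big(\Delta-k(k+1)\big),
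\]
which identifies the action of $\mathbf P_\ell$. Its kernel is the null space of $q_\ell$, and this is $f^*\calP_\ell^\Gamma$ by Lemma~\ref{l:local}.

Successive differences of the kernel dimensions give the numbers $d_\ell$. In the first five rows of \eqref{e:table}, the least $\ell>0$ with $d_\ell>0$ is $1,2,3,4,6$ respectively. In the last row there is none. Within each of the first two rows, the sequence $d_\ell$ determines $n$.
\end{proof}

Theorems~\ref{t:ladder} and~\ref{t:P}, together with Section~\ref{s:eig}, prove Theorem~\ref{t:B}.

\subsection{The holomorphic 2-eigenspace}

For a holomorphic vector field $X=F(z)\partial_z$ on $M$, put
\[
\dv X=e^{-2u}\partial_z(e^{2u}F)=F'+2u_zF .
\]

\begin{proof}[Proof of Theorem~\ref{t:C}]
Regard $X$ as the section $s=e^uF$ of $L^{-1}$. Then $\eb s=0$ and $\eth s=2\dv X$. By \eqref{e:comm},
\[
\eb(\dv X)=-s,\qquad\Delta(\dv X)=2\dv X .
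\]
In particular $\dv$ is injective.

In the coordinate \eqref{e:normal}, expand $F=\sum_{k\in\ZZ}c_kz^{k+1}$. Then
\begin{equation}\label{e:div}
\dv X=\sum_{k}c_kz^k\left(k+\beta-\frac{2\beta|z|^{2\beta}}{1+|z|^{2\beta}}\right).
\end{equation}
The terms are orthogonal on each circle $|z|=\mathrm{const}$. So if $\dv X\in L^2$, then $c_k=0$ for all $k<-\beta$. This says that $X$ has order at least $1-\lfloor\beta\rfloor$ at the cone point. Imposed at all cone points, it is the condition $X\in H^0(\Sigma,T_\Sigma(\lfloor D\rfloor))$.

Suppose that $X$ belongs to this space. Then $s$ is bounded. If $\beta$ is an integer, the term $k=-\beta$ of \eqref{e:div} is $O(|z|^\beta)$, because its leading coefficient vanishes. All other terms have $k\ge-J$. Hence $\dv X=O(|z|^{-J})$ is square-integrable. It follows that $s\in W^1$, and Lemma~\ref{l:dom} gives $\dv X\in\calD^{\Hol}$.

Conversely, let $\phi\in\calD^{\Hol}$ satisfy $\Delta\phi=2\phi$, and put $s=-\eb\phi$. Then $s\in W^1$ and $\eth s=2\phi$. Formula \eqref{e:green} gives $\|s\|^2=2\|\phi\|^2$. By \eqref{e:weitz} with $m=-1$,
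\[
\|\eb s\|^2=\|\eth s\|^2-2\|s\|^2=0 .
\]
So $s$ corresponds to a holomorphic vector field $X$ on $M$ with $\dv X=\phi\in L^2$. We have seen that such a field lies in $H^0(\Sigma,T_\Sigma(\lfloor D\rfloor))$. The statements about dimension follow from the Riemann--Roch theorem.
\end{proof}

\begin{ex}
For $f(z)=z^n$ on the Riemann sphere, the multiplicity of $2$ is $2n+1$, while the real-valued eigenfunctions span a space of dimension three. For $n=2$ one of the additional eigenfunctions is
\[
\dv\partial_z=\frac{1-3|z|^4}{z(1+|z|^4)} ,
\]
whose real part is not in $\calD^{\Hol}$. This answers the first question of \cite{XZ}. It also corrects the value $3$ given for the holomorphic extension in a remark in \cite[\S4.3]{XZ}. The theorems of that paper are not affected.
\end{ex}

\begin{ex}\label{ex:torus}
Let $1<\beta<2$. Glue opposite sides of the regular spherical quadrilateral with angles $\pi\beta/2$. The result is a torus with one cone point, of angle $2\pi\beta$. The monodromy around this point is a nontrivial commutator, so the metric is irreducible. Since $\lfloor D\rfloor=0$, the eigenvalue $2$ of $\Delta^{\Hol}$ has multiplicity one. This answers the second question.
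\end{ex}

\section{Reducible and irreducible metrics with the same eigenvalues}\label{s:same}

\subsection{The same set of eigenvalues}

In this subsection eigenvalues refer to either $\Delta^{\Fr}$ or $\Delta^{\Hol}$, and $m_Y(\lambda)$ is the multiplicity of $\lambda$ on a surface $Y$. By Lemma~\ref{l:dom}, both domains are defined by integrability conditions. A function therefore belongs to one of them if and only if its pullback to a finite branched covering does.

Consider the orbifolds $O_1=\bS^2/D_3$ and $O_2=\bS^2/C_3$. The surface $O_1$ has cone points $e_1,e_2,e_3$ with angles $2\pi/3,\pi,\pi$. The football $O_2$ is its double cover branched at $e_2$ and $e_3$. On these surfaces the two extensions agree, and \eqref{e:table} gives
\begin{equation}\label{e:base}
\Spec(O_2)=\{\ell(\ell+1):\ell\ge0\},\qquad\Spec(O_1)=\Spec(O_2)\setminus\{2\}.
\end{equation}
The plan is to cover $O_1$ so as to supply the missing eigenvalue $2$, while keeping the monodromy equal to $D_3$.

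\begin{proof}[Proof of Theorem~\ref{t:D}(1)]
\emph{Step 1: the coverings.} Let $b$ be the point at distance $t\in(0,\pi/2)$ from $e_2$ on the shortest geodesic from $e_2$ to $e_1$. The value of $t$ is chosen in Step 4. The fundamental group of $O_1\setminus\{e_1,e_2,e_3,b\}$ is generated by loops $\gamma_1,\gamma_b,\gamma_2,\gamma_3$ around the punctures, with the single relation $\gamma_1\gamma_b\gamma_2\gamma_3=1$. The covering $O_2$ corresponds to the character $\varepsilon$ that equals $1$ on $\gamma_1,\gamma_b$ and $-1$ on $\gamma_2,\gamma_3$.

Let this group act on $Z=\FF_7\times\FF_5$ by
\[
\gamma_1(x,y)=(2x,y),\qquad\gamma_b(x,y)=(x,y+1),\qquad\gamma_2(x,y)=(1-x,-y).
\]
The action is transitive. Every $\gamma$ acts as $(x,y)\mapsto(ax+a',\varepsilon(\gamma)y+a'')$, with $a^3=\varepsilon(\gamma)$ in $\FF_7$. Hence
\begin{equation}\label{e:exc}
\text{every $\gamma$ with $\varepsilon(\gamma)=-1$ has exactly one fixed point in $Z$.}
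\end{equation}
In particular the action on $Z\times\{\pm1\}$, through $\varepsilon$ on the second factor, is also transitive.

Let $(\Sigma_1,g_1)$ and $(\Sigma_2,g_2)$ be the branched coverings of $O_1$ defined by $Z$ and $Z\times\{\pm1\}$, with the pulled-back metrics. The surface $\Sigma_2$ covers $O_2$, so $g_2$ is reducible. Both $\gamma_1$ and $\gamma_2$ have fixed points in $Z$, so $g_1$ has cone points of angles $2\pi/3$ and $\pi$. Its monodromy group is thus a subgroup of $D_3$ with elements of orders $3$ and $2$. It equals $D_3$, and $g_1$ is irreducible.

\emph{Step 2: comparison of multiplicities.} Take a finite Galois covering of $O_1$ that dominates $\Sigma_2$, and let $\psi$ be the character of its deck group on the $\lambda$-eigenspace. By Frobenius reciprocity, the multiplicity of $\lambda$ on an intermediate covering is the inner product of $\psi$ with the permutation character of that covering.

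Let $\theta$ be the permutation character of $Z$. The characters of $O_1,O_2,\Sigma_1,\Sigma_2$ are $1$, $1+\varepsilon$, $\theta$ and $\theta(1+\varepsilon)$. By \eqref{e:exc} we have $(\theta-1)(1+\varepsilon)=2(\theta-1)$, and so
\begin{equation}\label{e:mult}
m_{\Sigma_2}(\lambda)-m_{O_2}(\lambda)=2\big(m_{\Sigma_1}(\lambda)-m_{O_1}(\lambda)\big).
\end{equation}
Together with \eqref{e:base}, this shows that $\Spec(\Sigma_2)=\Spec(\Sigma_1)\cup\{2\}$. It remains to make $2$ an eigenvalue on $\Sigma_1$ for both extensions.

\emph{Step 3: the holomorphic extension.} The action on $\FF_7$ defines a covering between $\Sigma_1$ and $O_1$. The loops $\gamma_1,\gamma_2,\gamma_3$ have cycle types $(1,3,3)$, $(1,2,2,2)$ and $(1,6)$, and $\gamma_b$ acts trivially. By the Riemann--Hurwitz formula this covering is a sphere. Its cone angles are $2\pi/3,\pi,\pi,6\pi$, so $\deg\lfloor D\rfloor=-1$. By Theorem~\ref{t:C}, the eigenvalue $2$ of $\Delta^{\Hol}$ has multiplicity two on it. Hence $2$ is an eigenvalue on $\Sigma_1$, for every $t$.

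\emph{Step 4: the Friedrichs extension.} The action on $\FF_5\times\{\pm1\}$ defines a covering $\Sigma_3$ between $\Sigma_2$ and $O_2$. It is cyclic of degree five over $O_2$, and is branched only at the two preimages of $b$. These are the endpoints of a meridian arc $I_t$ of length $2t$, centered on the equator.

Cut $O_2$ along this whole meridian to obtain a lune $\Omega$ of angle $2\pi/3$. Write $\phi_\pm$ for the traces of $\phi\in H^1(\Omega)$ on its two sides, and put $\zeta=e^{4\pi i/5}$. The functions in $W^1(\Sigma_3)$ that transform by a suitable nontrivial character of the deck group correspond to
\[
V_t=\{\phi\in H^1(\Omega):\ \phi_+=\zeta\phi_-\text{ on }I_t,\ \ \phi_+=\phi_-\text{ off }I_t\}.
\]
For $t\in[0,\pi/2]$, let $\mu(t)$ be the minimum of $\|\nabla\phi\|^2/\|\phi\|^2$ on $V_t\setminus\{0\}$.

The function $\mu$ is continuous. Indeed, by the argument of Lemma~\ref{l:dense}, the elements of $V_t$ that vanish near the endpoints of $I_t$ are dense in $V_t$. Each of them lies in $V_{t'}$ for $t'$ near $t$, which gives upper semicontinuity. If $t_i\to t$, normalized minimizers in $V_{t_i}$ have a subsequence that converges weakly in $H^1$ and strongly in $L^2$, with traces converging in $L^2$. The limit lies in $V_t$, which gives lower semicontinuity.

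Clearly $\mu(0)=0$. For $t=\pi/2$ the variables separate. The angular factors are $e^{i\kappa\vartheta}$ with $0<\vartheta<2\pi/3$ and $\kappa\in\frac65+3\ZZ$, and the lowest eigenvalue for a given $\kappa$ is $|\kappa|(|\kappa|+1)$. Thus $\mu(\pi/2)=66/25>2$.

Choose $t\in(0,\pi/2)$ with $\mu(t)=2$. A minimizer gives a Friedrichs $2$-eigenfunction on $\Sigma_3$, and hence on $\Sigma_2$, that does not come from $O_2$. By \eqref{e:mult}, $m_{\Sigma_1}(2)>0$.
\end{proof}

\subsection{The same first eigenvalues}

\begin{proof}[Proof of Theorem~\ref{t:D}(2)]
The Friedrichs spectrum of the double of a spherical polygon is the union, with multiplicities, of the Dirichlet and Neumann spectra of the polygon.

Choose an integer $N\ge1$ with $N(N+1)\ge\Lambda$. Let $\Omega_0$ be a lune of angle $\alpha<\min\{\pi/5,\pi/(N+1)\}$, so that its double is a football. By separation of variables, the only Dirichlet or Neumann eigenvalues of $\Omega_0$ below $(N+1)(N+2)$ are the simple Neumann eigenvalues $\ell(\ell+1)$ with $0\le\ell\le N$. The normalized eigenfunctions are $u_\ell=c_\ell P_\ell(\cos r)$. Here $P_\ell$ is the Legendre polynomial and $r$ is the distance from a vertex.

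Let $x\in(0,\pi)$ be arc length along one side, and let $y$ be the signed distance from that side, positive outside the lune. In these coordinates the nearby great circles are the curves $\tan y=A\cos x+B\sin x$. Let $\calS$ be the space of continuous real functions with compact support in $(0,\pi)$ that are piecewise of the form $A\cos x+B\sin x$. It is dense in the real space $L^2(0,\pi)$. For small $\eta\in\calS$, replacing the side by the curve $\tan y=\eta(x)$ gives a polygon $\Omega_\eta$.

Restrict $\eta$ to a finite-dimensional subspace $\calS_0$. The maps
\[
(x,y)\mapsto\big(x,\ y+\chi(y)\arctan\eta(x)\big),
\]
where $\chi$ is a fixed cutoff with small support and $\chi(0)=1$, are bi-Lipschitz from $\Omega_0$ to $\Omega_\eta$. The pulled-back metrics depend smoothly on $\eta$ in $L^\infty$. So all eigenvalues are continuous in $\eta$, and the simple Neumann eigenvalues $\lambda_1,\dots,\lambda_N$ are smooth.

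The first variation of $\lambda_\ell$ is that of the Rayleigh quotient of $u_\ell$ on $\Omega_\eta$, where $u_\ell$ is regarded as a smooth function on $\bS^2$. Thus
\[
d\lambda_\ell(\eta)=\int_0^\pi\big(u_\ell'(x)^2-\ell(\ell+1)u_\ell(x)^2\big)\,\eta(x)\,dx .
\]
Write $u_\ell(x)=a\cos\ell x+\text{lower frequencies}$, with $a\ne0$. The coefficient of $\cos2\ell x$ in the bracket is $-\frac12a^2\ell(2\ell+1)$, and no higher frequency occurs. The brackets for $\ell=1,\dots,N$ are therefore linearly independent.

By density, we can choose $\calS_0$ of dimension $N+1$ on which $(d\lambda_1,\dots,d\lambda_N)$ is surjective. The implicit function theorem gives arbitrarily small $\eta\ne0$ with $\lambda_\ell(\eta)=\ell(\ell+1)$ for $1\le\ell\le N$. All other positive eigenvalues remain above $N(N+1)$. So the doubles of $\Omega_\eta$ and $\Omega_0$ have the same eigenvalues in $[0,\Lambda]$.

Since $\eta\neq0$ has compact support, $\Omega_\eta$ has a corner besides the two original vertices. Its angle is close to $\pi$ but different from $\pi$. The monodromy of the double therefore contains a small nontrivial rotation about this corner. It also contains the rotation by $2\alpha<2\pi/5$ about the original vertices. The axes are different, so the monodromy is dense by the remark in Section~\ref{s:eig}.
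\end{proof}

The cone angles in this construction exceed $2\pi$ by arbitrarily little. Taking $N=1$ gives irreducible metrics with $2$ in the Friedrichs spectrum, whose existence was anticipated in \cite[\S5]{XZ}.

\section{Further discussion}\label{s:disc}

The boundary condition of $\Delta^{\Kr}$ is nonlocal, since the elements of $\calN$ couple the cone points. It cannot be replaced by a local condition of the usual homogeneous kind. By such a condition we mean a rule that selects, for each $\beta$ and each $1\le|k|\le J$, one of the two terms $|z|^{\pm|k|}e^{ik\arg z}$, and adds the selected terms to $\calD^0$. The Friedrichs and holomorphic extensions arise from two such rules.

\begin{proposition}
For every such rule there is an irreducible spherical conical metric for which $2$ is an eigenvalue.
\end{proposition}

\begin{proof}
Suppose that the rule selects $z$ and $\bar z$ for every $\beta\in(1,2)$. It then gives the Friedrichs extension on the metrics of Theorem~\ref{t:D}(2), and we are done.

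Otherwise it selects $z^{-1}$ or $\bar z^{-1}$ for some $\beta\in(1,2)$. Take the torus of Example~\ref{ex:torus} with this $\beta$. Let $\phi=\dv X$, where $X$ is a nonzero holomorphic vector field. The rotation of the quadrilateral induces an isometry that acts near the cone point by $z\mapsto iz$. Since $X$ is unique up to scale and nowhere zero, this isometry multiplies $\phi$ by $i^{-1}$. So the term $z$ is absent from the expansion of $\phi\in\calD^{\Hol}$, and only $z^{-1}$ remains modulo $\calD^0$. Hence $\phi$ or $\bar\phi$ lies in the domain.
\end{proof}

For $\ell\ge2$, no self-adjoint extension of $\Delta$ detects $\calH_\ell^\Gamma$ through the eigenvalue $\ell(\ell+1)$. This explains the operators of higher order in Theorem~\ref{t:B}. To see it, let a regular spherical $11$-gon grow from a point to a hemisphere. Its first Dirichlet eigenvalue decreases continuously from $\infty$ to $2$, so at some stage it equals $\ell(\ell+1)$. The monodromy of the double is then dense, since the rotations about the vertices have angles in $(0,4\pi/11)$. All cone angles are below $2\pi$, and the odd extension of the eigenfunction vanishes at the cone points. It therefore lies in $\calD^{\min}$, and is an eigenfunction of every self-adjoint extension.

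It remains open whether the entire Friedrichs or holomorphic spectrum, with multiplicities, determines reducibility. The surfaces in Theorem~\ref{t:D}(1) have different areas, so they are not isospectral in this stronger sense. Sunada's construction cannot give a counterexample. A transplantation is locally a sum of isometries, so it preserves the spaces $W^k$, and by Theorem~\ref{t:B} it preserves the conjugacy class of $\Gamma$.

\end{document}
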